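\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thmE2}}
\newtheorem*{introB}{Theorem~\ref{thmcomparison}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZC}{Z(\mathcal{C})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}

\title{A Hochschild Resolution in the Drinfeld Center\\
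and the Deligne Conjecture for Finite Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Schweigert and Woike attach a differential graded $E_2$-algebra to every
braided commutative algebra in the Drinfeld center of a finite tensor category
$\cC$. Their Comparison Theorem says that, for the canonical end, this
$E_2$-algebra induces the classical Gerstenhaber structure on the Hochschild
cohomology of $\cC$. We give a short proof. For a projective generator $P$, the
Hochschild complex of the algebra $P\ot P^\vee$ can be formed inside the
Drinfeld center, where it is an injective resolution of the canonical end. On
this resolution, the product and the commutativity homotopy are given by
Gerstenhaber's own formulas, and the comparison becomes an equality of cochains.
No homotopy coherent half braidings are needed.
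\end{abstract}

\tableofcontents

\section{Introduction and summary}

The Hochschild cochain complex of a finite tensor category $\cC$ \cite{EO,EGNO}
is defined from the underlying linear category, as the homotopy end of the
endomorphism spaces of projective objects. It can also be computed from the
monoidal structure. If $\bA^\bullet$ is an injective resolution of the canonical
end $\bA=\int_{X\in\cC}X\ot X^\vee$, there is a canonical equivalence
\begin{equation}\label{eqequiv}
\cC(I,\bA^\bullet)\ \simeq\ \int^{\mathbb R}_{X\in\Proj\cC}\cC(X,X)\ ,
\end{equation}
see \cite{CE} for its classical origin and \cite{Shi20,SW21} for finite tensor
categories. The left hand side is called the complex of \emph{homotopy
invariants} of $\bA$.

Schweigert and Woike \cite{SW} showed that this description also captures
Gerstenhaber's product and bracket \cite{Ger}. They start from a general
construction \cite[Theorem~3.6]{SW}:

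\begin{introA}
Let $\cC$ be a finite tensor category, $\sT$ a braided commutative algebra in
$\ZC$, and $\mathbb T$ its underlying algebra in $\cC$. The product and the half
braiding of $\sT$ make the homotopy invariants $\cC(I,\mathbb T^\bullet)$ an
$E_2$-algebra.
\end{introA}

The algebra $\bA$ has a canonical braided commutative lift $\sA\in\ZC$. The main
result of their article identifies the outcome in this case
\cite[Theorem~5.1]{SW}:

\begin{introB}[Comparison Theorem]
Let $\cC$ be a finite tensor category, and give $\cC(I,\bA^\bullet)$ the
$E_2$-structure attached to $\sA$. Then \eqref{eqequiv} carries the induced
product and bracket to the cup product and the Gerstenhaber bracket of
$HH^*(\cC)$. Thus this $E_2$-structure solves Deligne's Conjecture for $\cC$.
\end{introB}

The proof in \cite{SW} has to mediate between two resolutions. The
$E_2$-structure is defined on an injective resolution in $\ZC$. The Hochschild
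operations are visible on a resolution in $\cC$ whose terms do not come with half
braidings. The second resolution is therefore given a homotopy coherent half
braiding, with coherent braid group actions and naturality homotopies, and the
commutativity homotopy is transported to it up to higher homotopy
\cite[Lemmas~5.3--5.6]{SW}. All of this can be omitted if the following question
has a positive answer:
\begin{itemize}
\item[(Q)] \textsl{Does $\sA$ have an injective resolution inside $\ZC$ on which
Gerstenhaber's formulas make sense as they stand?}
\end{itemize}
We construct such a resolution and deduce the Comparison Theorem, for the same
$E_2$-structure and the same equivalence as in \cite{SW}.

\subparagraph{The idea of the proof.}
Let $P$ be a projective generator of $\cC$ and consider the algebra
$E=P\ot P^\vee$. Define $Q^n\in\ZC$ by
\[
\ZC(V,Q^n)=\cC(V\ot E^{\ot n},E)\ .
\]
Since a central object $V$ can be moved past the copies of $E$, the Hochschild
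differential, the cup product and the circle product are all defined on $Q$. The
proof consists of three observations.
\begin{enumerate}
\item By duality, the differential is that of a bar resolution of the unit. Hence
$Q$ is an injective resolution of $\sA$ (Lemma~\ref{lemres}).
\item The circle product is a homotopy between the cup product and its braided
opposite (Lemma~\ref{lemhomotopy}). Hence it computes the bracket of the
$E_2$-structure.
\item Inserting elements of $\cC(I,E)=\cC(P,P)$ for the copies of $E$ removes all
half braidings. What remains is the ordinary cup product and the ordinary circle
product (Section~\ref{seccomparison}).
\end{enumerate}

\subparagraph{Relation to earlier work.}
Both theorems are due to Schweigert and Woike, but no result of \cite{SW} is
assumed here. Section~\ref{secE2} is a shortened version of their construction
and uses their acyclic braided operad. Lemma~\ref{lemstandard}, which underlies
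\eqref{eqequiv}, is also known \cite{Shi20,SW21}; we include a proof. The new
point is the use of the resolution $Q$.

The complex $Q$ has close relatives. Its zeroth cohomology is Davydov's full
center of $E$ \cite{Dav}, and Lemma~\ref{lemres} is a derived instance of his
Morita invariance theorem. For an algebra that itself lies in a braided category,
Hochschild complexes go back to Baez \cite{Bae}. Negron \cite{Neg} constructs the
cochain version as a complex of modules over a quasitriangular Hopf algebra and
proves that its cohomology is braided commutative. Our $Q$ is the variant in
which only $V$, and not the algebra, has a half braiding; the case $V=I$ is
treated in \cite{HF}. The calculation in Lemma~\ref{lemhomotopy} is
Gerstenhaber's \cite{Ger}, with one braiding inserted. Comparisons with the
Hochschild bracket are also known for other constructions: for an operad
computing $\Ext_H^*(k,H_{\mathrm{ad}})$ for a Hopf algebra $H$
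\cite[Example~3.5]{Kow}, for derived endomorphisms of a monoidal unit \cite{LV},
and for $\infty$-operadic centers \cite{Far}. We do not use these results.

\subparagraph{Conventions.}
\begin{enumerate}
\item The field $k$ is algebraically closed, of any characteristic. We suppress
associators. Composition is written by juxtaposition, and $\circ$ is reserved for
the circle product.
\item The left dual $X^\vee$ comes with $\ev_X:X^\vee\ot X\to I$ and
$\coev_X:I\to X\ot X^\vee$, and ${}^\vee\!X$ is the right dual. In a finite
tensor category, tensoring with a non-zero object is exact and faithful.
Projective and injective objects coincide, and they form a tensor ideal that is
closed under duals \cite[Chapters~4 and~6]{EGNO}.
\item Complexes are graded cohomologically, and the Koszul sign rule applies. Hom
complexes have the differential $\partial u=du-(-1)^{|u|}ud$.
\item An $E_2$-algebra is an algebra over a differential graded operad equipped
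with a quasi-isomorphism to the singular chains $C_*(E_2;k)$ of the little disks
operad. On cohomology, a point of $E_2(2)\simeq S^1$ gives the product. As in
\cite{SW}, the bracket $[x,y]$ is $(-1)^{|x|}$ times the operation given by the
fundamental class, oriented by the positive braid generator.
\end{enumerate}

\section{A reminder on the Drinfeld center and on Hochschild cochains}

An object of the Drinfeld center $\ZC$ is an object $V\in\cC$ with a half
braiding $c_{V,X}:V\ot X\to X\ot V$, natural and multiplicative in $X\in\cC$. The
category $\ZC$ is a braided finite tensor category \cite[Theorem~3.34]{EO}. The
forgetful functor to $\cC$, which we omit from the notation, is exact and has an
exact left adjoint \cite[Corollary~4.9]{Shi17}. It therefore preserves injective
(equivalently, projective) objects and injective resolutions. Naturality of the
half braiding gives
\begin{equation}\label{eqslide}
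c_{V,X}\,(V\ot a)=a\ot V\qquad\text{for every morphism $a:I\to X$ in $\cC$.}
\end{equation}

The structure maps $\pi_X:\bA\to X\ot X^\vee$ of the canonical end correspond by
duality to maps $\rho_X:\bA\ot X\to X$. Through them, $\cC(Y,\bA)$ is the space of
natural transformations $Y\ot-\to\id_\cC$. The algebra structure of $\bA$ is the
one for which each $\pi_X$ is an algebra map, where $X\ot X^\vee$ has the product
$X\ot\ev_X\ot X^\vee$. The lift $\sA\in\ZC$ is given by the non-crossing half
braiding, which is characterized by
\begin{equation}\label{eqnoncrossing}
(Y\ot\rho_X)(c_{\sA,Y}\ot X)=\rho_{Y\ot X}\ .
\end{equation}
The algebra $\sA$ is braided commutative, and it is the value at $I$ of the right
adjoint of the forgetful functor \cite{DMNO,Shi17,Shi20}. Explicitly,
\begin{equation}\label{eqadjoint}
\ZC(V,\sA)\xrightarrow{\ \cong\ }\cC(V,I)\ ,\qquad g\longmapsto\rho_I\,g\ .
\end{equation}

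Fix a projective generator $P$ of $\cC$ and put $\Lambda=\cC(P,P)$. By Morita
invariance, restriction from $\Proj\cC$ to the single object $P$ is a
quasi-isomorphism from the Hochschild complex of $\cC$ to the Hochschild complex
$C^*(\Lambda,\Lambda)$. Restriction commutes with the operations below, so we work
with $\Lambda$. For cochains $\alpha,\beta$ of degrees $p,q$, let
$\alpha\circ_i\beta$ be the substitution of $\beta$ into the $i$-th argument of
$\alpha$, and put
\begin{align}
(\alpha\smile\beta)(a_1,\dots,a_{p+q})
&=\alpha(a_1,\dots,a_p)\,\beta(a_{p+1},\dots,a_{p+q})\ ,\notag\\
\alpha\circ\beta&=\sum_{i=1}^p(-1)^{(i-1)(q-1)}\,\alpha\circ_i\beta\ ,
\label{eqcircle}\\
[\alpha,\beta]&=\beta\circ\alpha-(-1)^{(p-1)(q-1)}\,\alpha\circ\beta\ .
\label{eqbracket}
\end{align}
This is the Gerstenhaber bracket in the sign convention of
\cite[Lemma~5.7]{SW}; in \cite{Ger} the same cochain is denoted $[\beta,\alpha]$.

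\section{The $E_2$-structure and its binary operations}\label{secE2}

In this section, we construct the $E_2$-structure and read off its product and
bracket. Let $\iota:\sT\to Q$ and $\sT\to Q'$ be injective resolutions in $\ZC$.
Since $\ot$ is exact, $\iota^{\ot n}$ is a monomorphism and a quasi-isomorphism.
Therefore
\begin{equation}\label{eqrestriction}
\ZC(Q^{\ot n},Q')\longrightarrow\ZC(\sT^{\ot n},Q')
\quad\text{is a surjective quasi-isomorphism.}
\end{equation}
In particular, the left hand side has no cohomology in negative degrees.

A \emph{braided operad} is defined like a symmetric one, with the braid groups
$B_n$ in place of the symmetric groups. Dividing by the pure braid groups $PB_n$
turns it into a symmetric operad. We need one fact from topology, due to
Fiedorowicz, see \cite[Section~5.1]{Fre}: the universal covers
$\widetilde E_2(n)$ are contractible, carry free $B_n$-actions, and form a braided
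operad whose quotient by the pure braid groups is $E_2$.

\begin{theorem}\label{thmE2}
Let $\cC$ be a finite tensor category, $\sT$ a braided commutative algebra in
$\ZC$, and $\mathbb T$ its underlying algebra in $\cC$. The product and the half
braiding of $\sT$ make the homotopy invariants $\cC(I,\mathbb T^\bullet)$ an
$E_2$-algebra.
\end{theorem}

\begin{proof}
Choose an injective resolution $\iota:\sT\to Q$ in $\ZC$. Its underlying complex
serves as $\mathbb T^\bullet$. Let $\mu_n:\sT^{\ot n}\to\sT$ be the $n$-fold
product, place $k$ in degree zero, and set
\[
J(n)=\{(u,\lambda)\in\ZC(Q^{\ot n},Q)\oplus k\ :\
u\,\iota^{\ot n}=\lambda\,\iota\mu_n\}\ .
\]
These complexes are closed under composition because $\sT$ is an algebra, and
under the braid group actions because $\sT$ is braided commutative. So $J$ is a
braided operad. By \eqref{eqrestriction}, the projections $J(n)\to k$ are
surjective quasi-isomorphisms. We abbreviate $(u,\lambda)$ to $u$.

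Put $\cW=C_*(\widetilde E_2;k)$, with augmentation $\varepsilon:\cW(n)\to k$.
Taking coinvariants gives a map of symmetric operads
\[
\cO(n):=\bigl(\cW(n)\ot J(n)\bigr)_{PB_n}\longrightarrow
\cW(n)_{PB_n}=C_*(E_2(n);k)\ .
\]
It is a quasi-isomorphism because $\cW(n)$ is a bounded above complex of free
$k[PB_n]$-modules. For $x_1,\dots,x_n\in\cC(I,Q)$, equation \eqref{eqslide} shows
that a braid acts on $x_1\ot\dots\ot x_n:I\to Q^{\ot n}$ by permuting the $x_i$,
with the Koszul sign. Hence
\[
(w\ot u)(x_1,\dots,x_n)=\varepsilon(w)\,u\,(x_1\ot\dots\ot x_n)
\]
descends to an action of $\cO$ on $\cC(I,Q)$.
\end{proof}

\begin{remark}
This is the $E_2$-structure of \cite{SW}. There, one picks an arity-wise
cofibrant replacement of $J$ and lets its symmetrization act on
$\ZC(LI,Q)\cong\cC(I,Q)$, where $L$ is left adjoint to the forgetful functor. The
operad $\cW\ot J$ is such a replacement, and the adjunction isomorphism is
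monoidal by the definition of the coalgebra structure on $LI$.
\end{remark}

Write $c=c_{Q,Q}$. By \eqref{eqrestriction}, there are a chain map
$m:Q\ot Q\to Q$ and a map $H:Q\ot Q\to Q$ of degree $-1$, both in $\ZC$, such that
\begin{equation}\label{eqpair}
m\,(\iota\ot\iota)=\iota\mu_2\ ,\qquad\partial H=mc-m\ .
\end{equation}

\begin{proposition}\label{propbracket}
For any pair $(m,H)$ satisfying \eqref{eqpair}, the product and the bracket of
cocycles $x,y\in\cC(I,Q)$ of degrees $p,q$ are represented by
\[
m\,(x\ot y)\qquad\text{and}\qquad
(-1)^p\,H\bigl(x\ot y+(-1)^{pq}\,y\ot x\bigr)\ .
\]
These operations on $\Ext^*_\cC(I,\mathbb T)$ do not depend on the resolution $Q$.
\end{proposition}

\begin{proof}
Both $(m,1)$ and $(H,0)$ lie in $J(2)$, the second for degree reasons. Let $t$ be
the positive generator of $B_2$, let $w\in\widetilde E_2(2)$ be a point, and let
$\ell$ be a path from $w$ to $wt$. The cycle $w\ot m$ lifts a point of $E_2(2)$
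and acts by $m$. The chain $\eta=\ell\ot m+wt\ot H$ has boundary
$(w\ot m)t-w\ot m$. Since $t^2$ is pure, $\eta+\eta t$ is a cycle in $\cO(2)$. It
lifts the fundamental cycle $\ell+\ell t$ and acts by $H+Hc$. This gives the two
formulas.

Let $(Q',m',H')$ be a second choice, and let $g:Q\to Q'$ be a map of resolutions
in $\ZC$. By \eqref{eqrestriction}, $gm-m'(g\ot g)=\partial F$ for some $F$, so
$g$ preserves the product. The map $gH-H'(g\ot g)-F(c-\id)$ is a cycle of degree
$-1$, hence a boundary. Evaluating it on the cocycle $x\ot y+(-1)^{pq}y\ot x$,
which is fixed by $c$, shows that $g$ preserves the bracket.
\end{proof}

\section{Resolving the canonical algebra in the Drinfeld center}\label{secres}

By Proposition~\ref{propbracket}, we are free to choose $Q$, $m$ and $H$. In this
section, we make the choice for $\sT=\sA$ that answers question~(Q).

Consider the algebra $E=P\ot P^\vee$ with product $\mu=P\ot\ev_P\ot P^\vee$. For
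$V\in\ZC$ and $n\ge0$, put
\[
Q^n(V)=\cC(V\ot E^{\ot n},E)\ .
\]
This functor of $V$ is represented by an object $Q^n\in\ZC$, namely the image of
$E\ot(E^{\ot n})^\vee$ under the right adjoint of the forgetful functor. The
functor is exact because $E$ is injective, so $Q^n$ is injective. We identify
$Q^n(V)$ with $\ZC(V,Q^n)$. By the Yoneda Lemma, a natural operation
$Q^p(V)\ot Q^q(W)\to Q^n(V\ot W)$ is the same as a morphism $Q^p\ot Q^q\to Q^n$ in
$\ZC$.

Let $\varphi\in Q^p(V)$, $\psi\in Q^q(W)$ and $1\le i\le p$. We substitute $\psi$
into the $i$-th slot of $\varphi$ after moving $W$ there:
\begin{equation}\label{eqinsert}
\varphi\circ_i\psi=\varphi\,
\bigl(V\ot E^{\ot(i-1)}\ot\psi\ot E^{\ot(p-i)}\bigr)
\bigl(V\ot c_{W,E^{\ot(i-1)}}\ot\id\bigr)\ \in\ Q^{p+q-1}(V\ot W)\ .
\end{equation}
For $\chi\in Q^r(X)$, we have
\begin{align}
(\varphi\circ_i\psi)\circ_{i+j-1}\chi&=\varphi\circ_i(\psi\circ_j\chi)
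&&\text{for }1\le j\le q\ ,\label{eqnested}\\
(\varphi\circ_j\psi)\circ_i\chi&=
\bigl((\varphi\circ_i\chi)\circ_{j+r-1}\psi\bigr)(V\ot c_{W,X}\ot\id)
&&\text{for }i<j\le p\ .\label{eqparallel}
\end{align}
The first equation is the multiplicativity of half braidings in both arguments.
The second is the naturality of $c_{W,-}$ with respect to the map
$X\ot E^{\ot(j+r-2)}\to E^{\ot(j-1)}$ that moves $X$ to slot $i$ and applies
$\chi$.

We regard $\mu$ as an element of $Q^2(I)$ and copy the classical definitions. The
circle product $\varphi\circ\psi$ is given by \eqref{eqcircle}, and
\begin{equation}\label{eqdelta}
\varphi\smile\psi=(\mu\circ_1\varphi)\circ_{p+1}\psi\ ,\qquad
\delta\varphi=(-1)^{p-1}\mu\circ\varphi-\varphi\circ\mu
=\sum_{i=0}^{p+1}(-1)^i\,\delta_i\varphi\ .
\end{equation}
Here $\delta_0\varphi=\mu\circ_2\varphi$, $\delta_{p+1}\varphi=\mu\circ_1\varphi$,
and $\delta_i\varphi=\varphi\circ_i\mu$ for $1\le i\le p$. Finally, let
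$\iota:\sA\to Q^0$ be the morphism given by $\pi_P\in Q^0(\sA)$.

\begin{lemma}\label{lemres}
The map $\iota:\sA\to(Q,\delta)$ is an injective resolution in $\ZC$.
\end{lemma}

\begin{proof}
Put $K=P^\vee\ot P$ and $e=\ev_P:K\to I$. The objects
$K_n=K^{\ot(n+1)}=P^\vee\ot E^{\ot n}\ot P$ form a complex whose differential is
the alternating sum of the maps that apply $e$ to one factor. Together with
$e:K_0\to I$, it is a projective resolution of $I$. Indeed, after applying the
faithful exact functor $P\ot-$, the augmented complex is contracted by
$\coev_P\ot\id$.

By duality, we have natural isomorphisms
\[
Q^n(V)\xrightarrow{\ \cong\ }\cC(V\ot K_n,I)\ ,\qquad
\varphi\longmapsto\widehat\varphi
=(e\ot e)(P^\vee\ot\varphi\ot P)(c_{V,P^\vee}\ot\id)\ .
\]
They turn $\delta_i$ into precomposition with $e$ on the $i$-th factor of
$K_{n+1}$, counted from zero. For $i>0$, this is the definition of $\mu$. For
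$i=0$, one uses in addition that $(e\ot V)\,c_{V,K}=V\ot e$. Hence $\delta^2=0$,
and, since $V\ot K_\bullet$ is a projective resolution of $V$ in $\cC$,
\[
H^n(Q(V))\cong\Ext^n_\cC(V,I)\ .
\]
For projective $V\in\ZC$ and $n>0$, this vanishes. So $Q$ is exact in positive
degrees. In degree zero, \eqref{eqnoncrossing} and the naturality of $\rho$ give
\[
\widehat{\pi_P}=e\,(P^\vee\ot\rho_P)(c_{\sA,P^\vee}\ot P)
=e\,\rho_K=\rho_I\,(\sA\ot e)\ .
\]
Thus $\pi_P$ is a cocycle, and the map $\ZC(V,\sA)\to H^0(Q(V))\cong\cC(V,I)$
induced by $\iota$ is the bijection \eqref{eqadjoint}.
\end{proof}

\begin{lemma}\label{lemhomotopy}
The maps $m,H:Q\ot Q\to Q$ defined by
\[
m\,(\varphi\ot\psi)=\varphi\smile\psi\ ,\qquad
H(\varphi\ot\psi)=(-1)^{pq+q}\,\varphi\circ\psi
\]
for $\varphi\in Q^p(V)$ and $\psi\in Q^q(W)$ form a pair as in \eqref{eqpair}.
\end{lemma}

\begin{proof}
By \eqref{eqnested}, \eqref{eqparallel} and the associativity of $\mu$, the
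cochain $\delta_i(\varphi\smile\psi)$ equals $\delta_i\varphi\smile\psi$ for
$i\le p$ and $\varphi\smile\delta_{i-p}\psi$ for $i>p$, while
$\delta_{p+1}\varphi\smile\psi=\varphi\smile\delta_0\psi$. So $m$ is a chain map.
It extends the product of $\sA$ because $\pi_P$ is an algebra map.

Consider the associator
$\langle\varphi,\psi,\chi\rangle
=(\varphi\circ\psi)\circ\chi-\varphi\circ(\psi\circ\chi)$.
By \eqref{eqnested}, it consists of those terms of $(\varphi\circ\psi)\circ\chi$
in which $\psi$ and $\chi$ enter different slots $i$ and $j$ of $\varphi$. Such a
term has the sign $(-1)^{(i-1)(q-1)+(j-1)(r-1)}$, multiplied by
$(-1)^{(q-1)(r-1)}$ if $i<j$. Since braiding with $I$ is trivial,
\eqref{eqparallel} yields
\begin{align*}
\langle\varphi,\psi,\mu\rangle&=(-1)^{q-1}\langle\varphi,\mu,\psi\rangle\ ,\\
\langle\mu,\varphi,\psi\rangle&=(-1)^{p(q-1)}\,\varphi\smile\psi
+(-1)^{p-1}(\psi\smile\varphi)(c_{V,W}\ot\id)\ .
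\end{align*}
Expanding $\delta$ by the first formula for it in \eqref{eqdelta}, we obtain
\begin{align*}
(\partial H)(\varphi\ot\psi)
&=(-1)^{pq+q+1}\bigl(\varphi\circ\delta\psi+(-1)^{q-1}\delta\varphi\circ\psi
-\delta(\varphi\circ\psi)\bigr)\\
&=(-1)^{pq+q+1}\bigl(\langle\varphi,\psi,\mu\rangle
-(-1)^{q-1}\langle\varphi,\mu,\psi\rangle
+(-1)^{p+q}\langle\mu,\varphi,\psi\rangle\bigr)\\
&=(-1)^{pq}(\psi\smile\varphi)(c_{V,W}\ot\id)-\varphi\smile\psi\ .
\end{align*}
This is $(mc-m)(\varphi\ot\psi)$, because
$c\,(\varphi\ot\psi)=(-1)^{pq}(\psi\ot\varphi)\,c_{V,W}$ as maps
$V\ot W\to Q\ot Q$.
\end{proof}

\section{Comparison Theorem}\label{seccomparison}

We now compare $Q$ with the ordinary Hochschild complex.

\begin{theorem}[Comparison Theorem]\label{thmcomparison}
Let $\cC$ be a finite tensor category, and give $\cC(I,\bA^\bullet)$ the
$E_2$-structure attached to $\sA$. Then \eqref{eqequiv} carries the induced
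product and bracket to the cup product and the Gerstenhaber bracket of
$HH^*(\cC)$. Thus this $E_2$-structure solves Deligne's Conjecture for $\cC$.
\end{theorem}

Before the proof, we recall how \eqref{eqequiv} is defined. Duality identifies the
algebra $\cC(I,E)$ with $\Lambda$, so $\Lambda$ acts on $E$ from both sides through
$\mu$. The objects $C^n(\Lambda,E)=(\Lambda^{\ot n})^*\ot_kE$, with the Hochschild
differential, form a complex of injectives in $\cC$ such that
\[
\cC\bigl(X,C^*(\Lambda,E)\bigr)=C^*\bigl(\Lambda,\cC(X,E)\bigr)\ ,
\qquad\text{in particular}\qquad
\cC\bigl(I,C^*(\Lambda,E)\bigr)=C^*(\Lambda,\Lambda)\ .
\]
This is the finite homotopy end of \cite[Section~4]{SW}, taken over the single
object $P$. It resolves $\bA$ by the next Lemma. The equivalence \eqref{eqequiv}
is obtained by applying $\cC(I,-)$ to any map of resolutions
$\bA^\bullet\to C^*(\Lambda,E)$; such a map is unique up to homotopy.

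\begin{lemma}\label{lemstandard}
The map $\pi_P:\bA\to C^*(\Lambda,E)$ is an injective resolution in $\cC$.
\end{lemma}

\begin{proof}
Let $X\in\cC$ be projective. We compute the Hochschild cohomology of the bimodule
$M=\cC(X,E)\cong\cC(X\ot P,P)$. In degree zero, it consists of the maps
$X\ot P\to P$ that commute with $\Lambda$. Such a map extends uniquely to a natural
transformation between the right exact functors $X\ot-$ and $\id_\cC$. So $\pi_P$
identifies $\cC(X,\bA)$ with $H^0(\Lambda,M)$.

Filter the target $P$ by the subobjects $\mathfrak r^jP$, where $\mathfrak r$ is
the radical of $\Lambda$. Since $\Lambda/\mathfrak r$ is a product of matrix
algebras over $k$, each subquotient is a direct sum of objects $S\ot_kY$, with $S$
a simple left $\Lambda$-module and $Y\in\cC$. As $X\ot P$ is projective, $M$
acquires a finite filtration whose subquotients are sums of the bimodules
\[
\cC(X\ot P,S\ot_kY)\cong\Hom_k(S^*,N)\ ,\qquad N=\cC(P,{}^\vee\!X\ot Y)\ .
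\]
The right $\Lambda$-module $N$ is injective because ${}^\vee\!X\ot Y$ is. The bar
resolution of $S^*$ gives $H^n(\Lambda,\Hom_k(S^*,N))=\Ext^n_\Lambda(S^*,N)=0$ for
$n>0$. Hence $H^n(\Lambda,M)=0$ for $n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcomparison}]
By Proposition~\ref{propbracket}, we may compute with the triple $(Q,m,H)$ of
Section~\ref{secres}. For $\varphi\in Q^p(V)$ and
$a_1,\dots,a_p\in\Lambda=\cC(I,E)$, put
\[
(f\varphi)(a_1,\dots,a_p)=\varphi\,(V\ot a_1\ot\dots\ot a_p)\ \in\ \cC(V,E)\ .
\]
This is natural in $V$, so it defines morphisms $f:Q^p\to C^p(\Lambda,E)$ in $\cC$.
By \eqref{eqslide}, the half braiding in \eqref{eqinsert} disappears when the
$a_j$ are inserted:
\begin{equation}\label{eqevaluate}
\begin{split}
&\bigl(f(\varphi\circ_i\psi)\bigr)(a_1,\dots,a_{p+q-1})\\
&\qquad=\varphi\,\bigl(V\ot a_1\ot\dots\ot a_{i-1}\ot(f\psi)(a_i,\dots,a_{i+q-1})
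\ot a_{i+q}\ot\dots\ot a_{p+q-1}\bigr)\ .
\end{split}
\end{equation}
For the same reason,
\begin{equation}\label{eqevaluatecup}
\bigl(f(\varphi\smile\psi)\bigr)(a_1,\dots,a_{p+q})
=\mu\,\bigl((f\varphi)(a_1,\dots,a_p)\ot(f\psi)(a_{p+1},\dots,a_{p+q})\bigr)\ .
\end{equation}
The cases $\varphi=\mu$ and $\psi=\mu$ of \eqref{eqevaluate} show that $f$
commutes with every $\delta_i$. Moreover, $f\iota=\pi_P$. So $f$ is a map between
injective resolutions of $\bA$, and $x\mapsto fx$ is the equivalence
\eqref{eqequiv}.

Now let $x:I\to Q^p$ and $y:I\to Q^q$ be morphisms in $\cC$, and write $\alpha=fx$
and $\beta=fy$. Take for $\varphi\in Q^p(Q^p)$ and $\psi\in Q^q(Q^q)$ the elements
given by the identities, and precompose \eqref{eqevaluate} and
\eqref{eqevaluatecup} with $x\ot y$. The right hand sides become the values of
$\alpha\circ_i\beta$ and $\alpha\smile\beta$. We thus obtain the equalities of
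cochains
\[
fm\,(x\ot y)=\alpha\smile\beta\ ,\qquad
fH(x\ot y)=(-1)^{pq+q}\,\alpha\circ\beta\ .
\]
If $x$ and $y$ are cocycles, Proposition~\ref{propbracket} now shows that $f$
sends their product to $\alpha\smile\beta$ and their bracket to
\[
(-1)^p\bigl((-1)^{pq+q}\,\alpha\circ\beta+(-1)^p\,\beta\circ\alpha\bigr)
=\beta\circ\alpha-(-1)^{(p-1)(q-1)}\,\alpha\circ\beta\ .
\]
This is the Gerstenhaber bracket \eqref{eqbracket}.
\end{proof}

\small
\begin{thebibliography}{DMNO13}

\bibitem[Bae94]{Bae} J.~Baez. Hochschild homology in a braided tensor category.
\textsl{Trans. Amer. Math. Soc.} 344 (1994), 885--906.

\bibitem[CE56]{CE} H.~Cartan, S.~Eilenberg. \textsl{Homological Algebra.}
Princeton University Press, 1956.

\bibitem[Dav10]{Dav} A.~Davydov. Centre of an algebra. \textsl{Adv. Math.} 225
(2010), 319--348. arXiv:0908.1250.

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik. The Witt
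group of non-degenerate braided fusion categories. \textsl{J. Reine Angew. Math.}
677 (2013), 135--177.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik.
\textsl{Tensor Categories.} Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[EO04]{EO} P.~Etingof, V.~Ostrik. Finite tensor categories.
\textsl{Mosc. Math. J.} 4 (2004), 627--654.

\bibitem[Far25]{Far} S.~Farr. $\mathbb E_2$-algebra structures on the derived
center of an algebraic scheme. arXiv:2506.14069.

\bibitem[Fre17]{Fre} B.~Fresse. \textsl{Homotopy of Operads and
Grothendieck--Teichm\"uller Groups, Part~1.} Math. Surveys Monogr. 217, Amer.
Math. Soc., 2017.

\bibitem[Ger63]{Ger} M.~Gerstenhaber. The cohomology structure of an associative
ring. \textsl{Ann. of Math.} 78 (1963), 267--288.

\bibitem[HF16]{HF} M.~Hellstr{\o}m-Finnsen. Hochschild cohomology of ring objects
in monoidal categories. arXiv:1605.00842.

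\bibitem[Kow13]{Kow} N.~Kowalzig. Batalin-Vilkovisky algebra structures on (Co)Tor
and Poisson bialgebroids. arXiv:1305.2992.

\bibitem[LV19]{LV} W.~Lowen, M.~Van den Bergh. The $B_\infty$-structure on the
derived endomorphism algebra of the unit in a monoidal category. arXiv:1907.06026.

\bibitem[Neg15]{Neg} C.~Negron. Braided Hochschild cohomology and Hopf actions.
arXiv:1511.07059.

\bibitem[SW21]{SW21} C.~Schweigert, L.~Woike. The Hochschild complex of a finite
tensor category. \textsl{Algebr. Geom. Topol.} 21 (2021), 3689--3734.

\bibitem[SW22]{SW} C.~Schweigert, L.~Woike. Homotopy invariants of braided
commutative algebras and the Deligne conjecture for finite tensor categories.
arXiv:2204.09018.

\bibitem[Shi17]{Shi17} K.~Shimizu. On unimodular finite tensor categories.
\textsl{Int. Math. Res. Not.} 2017, 277--322.

\bibitem[Shi20]{Shi20} K.~Shimizu. Further results on the structure of (co)ends in
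finite abelian categories. \textsl{Appl. Categ. Structures} 28 (2020), 237--286.

\end{thebibliography}
\end{document}
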